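\documentclass[aps,prd,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cH}{{\cal H}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cN}{{\cal N}}

\begin{document}

\title{Anisotropic stress and cosmological perturbations\\
in the bulk inflaton model at arbitrary energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study braneworld inflation driven by the tachyonic bound state of a scalar field in a 5-dimensional anti-de Sitter bulk, and solve the gravitational equations to second order in the field amplitude. No expansion is made in the wavenumber, in the slow-roll parameter, or in $H\ell$, where $H$ is the Hubble parameter and $\ell$ the bulk curvature radius. We first reduce the bulk equations to one wave equation for a transverse-traceless tensor. This gives closed effective equations on the brane, with a non-minimal coupling that is an algebraic function of the bound-state mass. We then solve the wave equation for scalar-type perturbations of any wavelength, with no incoming gravitons, and obtain the superhorizon anisotropic stress exactly. Contrary to an earlier estimate, it is of first order in the slow-roll parameter. For a slowly rolling field not coupled to the brane tension, the ratio of the two Bardeen potentials is an elementary function of $H\ell$. It equals $1+H^2\ell^2[2\ln(2/H\ell)-3]$ at low energies and tends to $7/5$ at high energies.
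\end{abstract}

\maketitle

\section{Introduction}

In the single-brane scenario of Randall and Sundrum~\cite{RS}, our universe is a $Z_2$-symmetric boundary of 5-dimensional anti-de Sitter space (AdS$_5$), and Einstein gravity holds on it at low energies~\cite{GT}. Inflation on the brane can be driven by a scalar field $\phi$ in the bulk~\cite{HS,fluc}. When the Hubble parameter $H$ and the bulk curvature radius $\ell$ satisfy $H\ell\ll1$, a homogeneous bulk field of mass-squared $m^2$ acts as a 4-dimensional inflaton of mass-squared $m^2/2$~\cite{HTS}.

To tell this bulk inflaton model from a 4-dimensional one, it is natural to look at the projected Weyl tensor $E_{\mu\nu}$~\cite{SMS,MW}. Its anisotropic stress separates the two Bardeen potentials $\Phi$ and $\Psi$, and cannot be found without solving the bulk, even on superhorizon scales~\cite{LMSW}. Minamitsuji, Himemoto and Sasaki (MHS)~\cite{MHS} studied this problem to $O(\phi^2)$ for the bound state of a tachyonic field. They assumed low energy, slow roll and long wavelength, recovered the 4-dimensional theory, and concluded that the anisotropic stress starts at $O(m^4)$. They left open its value and the high energy regime.

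Related work has gone in two directions. Kanno and Soda~\cite{KS} derived the effective action at the next order of the low energy expansion. It contains a non-minimal coupling, but also an undetermined nonlocal term of the same order. Koyama and Takahashi~\cite{KT1,KT2} solved the perturbations at all energies for an exponential potential with a matched exponential brane tension. Kobayashi and Tanaka~\cite{KoTa} showed that this model is solvable because it descends from vacuum gravity in higher dimensions, a construction that does not cover a massive field. For a massive field, the spectrum on the fixed background is known at all energies~\cite{LS}, and the homogeneous backreaction is related to a local mass~\cite{MS}. To our knowledge, its inhomogeneous backreaction has not been solved.

In this paper we solve it. Like MHS, we work to $O(\phi^2)$ and consider the gravitational field generated by the bound state. We drop their three approximations and allow a quadratic coupling to the brane tension. The main results are the effective equations~(\ref{eff}), the solution for all wavelengths~(\ref{rhoN}), and the superhorizon potentials~(\ref{main}). They confirm the 4-dimensional limit found by MHS, but show that the anisotropic stress is $O(m^2)$. For $H\ell\gtrsim1$ it is comparable to the potentials themselves, however slowly the field rolls.

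The plan is the following. Section~II describes the model and its bound state. In Sec.~III we reduce the bulk equations and apply the result to the homogeneous background. In Sec.~IV we solve for the cosmological perturbations and compare with earlier work. Section~V contains our conclusions. The source term of the wave equation is derived in Appendix~\ref{appA}, and its Green function is analyzed in Appendix~\ref{appB}.

\section{The Bulk Inflaton Model}

We consider 5-dimensional Einstein gravity with gravitational constant $\kappa_5^2$, cosmological constant $\Lambda_5$, a canonical scalar field, and one $Z_2$-symmetric brane. The bulk potential and the brane tension are
\begin{equation}
V=V_0+\tfrac12m^2\phi^2,\qquad \sigma=\sigma_0+\lambda\phi^2 .
\end{equation}
The model of MHS has $\lambda=0$ and $m^2<0$. We define
\begin{equation}
\frac1{\ell^2}=-\frac{\Lambda_5+\kappa_5^2V_0}{6},\qquad
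\frac1{\ell_0}=\frac{\kappa_5^2\sigma_0}{6},\qquad
H^2=\frac1{\ell_0^2}-\frac1{\ell^2},
\end{equation}
and take all three to be positive. For $\phi=0$ the metric on the side $z\ge0$ of the brane is~\cite{GS}
\begin{equation}
ds^2=b^2(z)\,(dz^2+\gamma_{\mu\nu}dx^\mu dx^\nu),\qquad
b=\frac{H\ell}{\sinh H(z+z_0)},\qquad b(0)=1,
\end{equation}
where $\gamma_{\mu\nu}dx^\mu dx^\nu=-dt^2+a^2d\bm{x}^2$ and $a=e^{Ht}$.

We set $H=1$, restoring it in some final formulas. Greek indices, $\nabla_\mu$ and $\Box$ refer to $\gamma_{\mu\nu}$. A prime is $\partial_z$ and a dot is $\partial_t$. The function $\cH=b'/b$ obeys $\cH'=\cH^2-1$.

At first order in the amplitude, the bound state is $\phi=u(z)\psi(x^\mu)$, with
\begin{equation}
\Box\psi=M^2\psi,\qquad
u''+3\cH u'+(M^2-m^2b^2)u=0,\qquad u(0)=1,\quad u'(0)=\lambda,
\label{ueq}
\end{equation}
and $\int_0^\infty b^3u^2dz<\infty$. We take the lowest state, which dominates at late times~\cite{HTS}, and assume that it is tachyonic:
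\begin{equation}
M^2=-s(s+3),\qquad s>0 .
\end{equation}
For $\lambda=0$ and $m^2<0$ this always holds, since a constant trial function has a negative Rayleigh quotient. The profile $u$ is $e^{-sz}$ times a power series in $e^{-2z}$. Its expression in Legendre functions, and the equation that fixes $M^2$, are given in Ref.~\cite{LS}. The homogeneous field rolling off the top of the potential is $\psi=\phi_0(t)\propto a^s$. Slow roll means $s\ll1$, which we do not assume until Sec.~\ref{slow}.

We recall two results of Langlois and Sasaki~\cite{LS}. First, the potential that appears in the projected Einstein equations has mass-squared
\begin{equation}
M_0^2=\frac{m^2}{2}+\frac{2\lambda}{\ell_0}-\frac{\lambda^2}{2},
\label{M0}
\end{equation}
which in general differs from $M^2$. Second, to first order in $m^2$ and $\lambda$,
\begin{equation}
M^2\simeq\frac{m^2}{2}\left[\frac{\sqrt{1+H^2\ell^2}}{\cN}-\frac32H^2\ell^2\right]+\frac{2\lambda}{\ell\,\cN},
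\qquad
\cN=\sqrt{1+H^2\ell^2}-H^2\ell^2\,{\rm arcsinh}\frac1{H\ell}.
\label{Mslow}
\end{equation}
This follows by putting $u\simeq1$ in the identity $M^2\int b^3u\,dz=m^2\int b^5u\,dz+\lambda$.

\section{Gravitational Equations in the Bulk}

We now include the backreaction at $O(\phi^2)$. Until Sec.~\ref{homog}, $\psi$ is any solution of $\Box\psi=M^2\psi$.

\subsection{General equations}

We use Gaussian normal coordinates with the brane at $z=0$,
\begin{equation}
ds^2=b^2\left[dz^2+(\gamma_{\mu\nu}+h_{\mu\nu})dx^\mu dx^\nu\right],\qquad
p_{\mu\nu}\equiv\tfrac12b\,h'_{\mu\nu},\qquad p\equiv p^\mu{}_\mu,
\end{equation}
where $h_{\mu\nu}=O(\phi^2)$. The remaining coordinate freedom is independent of $z$ and leaves $p_{\mu\nu}$ invariant. The perturbation of the extrinsic curvature $K^\mu{}_\nu$ is $p^\mu{}_\nu/b^2$. The $zz$, $z\mu$ and $\mu\nu$ components of the Einstein equations in Ricci form are
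\begin{align}
p'&=-\kappa_5^2\,b\left(\phi'^2+\tfrac13m^2b^2\phi^2\right),\label{zz}\\
\nabla^\nu p_{\mu\nu}-\nabla_\mu p&=\kappa_5^2\,b\,\phi'\partial_\mu\phi,\label{zm}\\
S_{\mu\nu}[h]-\frac1b\left(p'_{\mu\nu}+2\cH p_{\mu\nu}+\cH p\,\gamma_{\mu\nu}\right)
&=\kappa_5^2\left(\partial_\mu\phi\,\partial_\nu\phi+\tfrac13m^2b^2\phi^2\gamma_{\mu\nu}\right).\label{mn}
\end{align}
Here $S_{\mu\nu}$ is the linearization of $R_{\mu\nu}[q]-3q_{\mu\nu}$ for $q=\gamma+h$:
\begin{equation}
2S_{\mu\nu}[h]=-\Box h_{\mu\nu}+2\nabla_{(\mu}\nabla^\rho h_{\nu)\rho}-\nabla_\mu\nabla_\nu h+2h_{\mu\nu}-2h\gamma_{\mu\nu}.
\label{Sdef}
\end{equation}
The junction condition is
\begin{equation}
p_{\mu\nu}\big|_{z=0}=-\tfrac16\kappa_5^2\lambda\psi^2\gamma_{\mu\nu}.
\label{junc}
\end{equation}

\subsection{Reduction to a single wave equation}

For sources on the brane, it is standard to separate a transverse-traceless (TT) field from the bending of the brane~\cite{GT,Gen}. Here the source fills the bulk, but a similar separation is possible. We introduce the minimal energy-momentum tensor of $\psi$ and its improved version~\cite{CCJ},
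\begin{align}
\tau_{\mu\nu}&=\partial_\mu\psi\,\partial_\nu\psi-\tfrac12\gamma_{\mu\nu}\left[(\partial\psi)^2+M^2\psi^2\right],\\
\theta_{\mu\nu}&=\tau_{\mu\nu}-\tfrac16\Delta_{\mu\nu}\psi^2,\qquad
\Delta_{\mu\nu}\equiv\nabla_\mu\nabla_\nu-\gamma_{\mu\nu}(\Box+3).
\end{align}
Both are conserved, and
\begin{equation}
\theta^\mu{}_\mu=D\psi^2,\qquad D\equiv2-M^2=(s+1)(s+2).
\end{equation}
From the profile $u$ we form
\begin{equation}
j=b\,(u^2)',\qquad
\alpha=\frac1D\int_0^z b\left[u'^2+4\cH uu'+(2M^2-m^2b^2)u^2\right]dz,\qquad
\beta=-\frac{D\alpha}{3}-\frac{j}{12}.
\label{alpha}
\end{equation}
Differentiating, and using Eq.~(\ref{ueq}) and $\cH'=\cH^2-1$, we find the two identities on which the reduction rests:
\begin{equation}
(D\alpha+j)'=3bu'^2+m^2b^3u^2,\qquad (b\alpha')'=-bj.
\label{ids}
\end{equation}
Since $\alpha'=O(e^{-(1+2s)z})$, the function $\alpha$ is bounded.

Now define $X_{\mu\nu}$ by
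\begin{equation}
p_{\mu\nu}=\kappa_5^2\left(\alpha\,\theta_{\mu\nu}+\beta\,\psi^2\gamma_{\mu\nu}\right)+X_{\mu\nu}.
\label{split}
\end{equation}
Because $\alpha(0)=0$ and $\beta(0)=-\lambda/6$, the junction condition says that $X_{\mu\nu}$ vanishes on the brane. The bracket has trace $-(D\alpha+j)\psi^2/3$. By the first identity~(\ref{ids}), Eq.~(\ref{zz}) then becomes $(X^\mu{}_\mu)'=0$, so $X_{\mu\nu}$ is traceless. The bracket contributes $\kappa_5^2(j/4)\partial_\mu\psi^2$ to the left side of Eq.~(\ref{zm}), which equals the right side. Hence $X_{\mu\nu}$ is also transverse.

In Appendix~\ref{appA} we show that the $z$-derivative of Eq.~(\ref{mn}) is
\begin{equation}
\left(\frac1b\partial_zb\,\partial_z+\Box-4\right)X_{\mu\nu}=-\kappa_5^2\,\alpha(z)\,W_{\mu\nu},
\qquad X_{\mu\nu}\big|_{z=0}=0,
\label{master}
\end{equation}
with the TT source
\begin{equation}
W_{\mu\nu}=(\Box-4)\tau_{\mu\nu}+\tfrac13\left[\nabla_\mu\nabla_\nu-\gamma_{\mu\nu}(\Box-3)\right]\tau^\rho{}_\rho .
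\label{W}
\end{equation}
Up to a constant, $W_{\mu\nu}$ is the Bach tensor of the metric that $\tau_{\mu\nu}$ would generate in 4-dimensional Einstein gravity.

\subsection{Effective equations on the brane}

Let $\cG_{\mu\nu}=S_{\mu\nu}-\frac12\gamma_{\mu\nu}S^\rho{}_\rho$, the linearization of $G_{\mu\nu}[q]+3q_{\mu\nu}$. Equations~(\ref{zz}) and~(\ref{mn}) combine into
\begin{equation}
\cG_{\mu\nu}[h]-\frac1{b^3}\left[b^2(p_{\mu\nu}-p\gamma_{\mu\nu})\right]'
=\kappa_5^2\left[u^2\tau_{\mu\nu}-\frac{(b^2j)'}{4b^3}\psi^2\gamma_{\mu\nu}\right],
\end{equation}
where Eq.~(\ref{ueq}) was used on the right. When we insert Eq.~(\ref{split}), the terms with $j$ cancel:
\begin{equation}
b^3\cG_{\mu\nu}[h]=\kappa_5^2\left[b^3u^2\tau_{\mu\nu}+(b^2\alpha)'\theta_{\mu\nu}\right]+(b^2X_{\mu\nu})'.
\label{slice}
\end{equation}
We evaluate this at $z=0$, where $\cH=-1/\ell_0$, and write $\alpha'(0)=-6\xi$. The result is
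\begin{equation}
G_{\mu\nu}+3H^2q_{\mu\nu}=\kappa_5^2\left[(1-6\xi)\,\tau_{\mu\nu}+\xi\,\Delta_{\mu\nu}\psi^2\right]+N_{\mu\nu},
\qquad N_{\mu\nu}\equiv X'_{\mu\nu}\big|_{z=0},
\label{eff}
\end{equation}
with
\begin{equation}
\xi=\frac{M_0^2-M^2}{3(2H^2-M^2)}=-\frac16\int_0^\infty b^2(u^2)'\,dz .
\label{xi}
\end{equation}
The first form of $\xi$ comes from Eq.~(\ref{alpha}), and the second from integrating $(b\alpha')'=-bj$. Thus the mismatch between the two masses of Ref.~\cite{LS} acts as a non-minimal coupling. As a check, the trace of the right side of Eq.~(\ref{eff}) is $-\kappa_5^2[(\partial\psi)^2+2M_0^2\psi^2]$, as the projected equations of Ref.~\cite{MW} require.

Equations~(\ref{master}) and~(\ref{eff}) are equivalent to the 5-dimensional system. Indeed, given a solution with $X_{\mu\nu}$ TT, define $h_{\mu\nu}$ in the bulk by integrating $h'_{\mu\nu}=2p_{\mu\nu}/b$. Equations~(\ref{zz}), (\ref{zm}) and~(\ref{junc}) hold by construction. Equation~(\ref{mn}) holds at $z=0$, and its $z$-derivative holds everywhere.

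In the model of MHS, $\xi>0$ for every $H\ell>0$. To see this, note that $b^3u'$ vanishes at $z=0$ and at infinity, and that $u>0$. The derivative of $b^3u'$ is $b^3(m^2b^2-M^2)u$, and $m^2b^2$ is strictly increasing. This derivative therefore changes sign once, from negative to positive, so $u'<0$ for all $z>0$.

\subsection{The homogeneous and isotropic background}
\label{homog}

Take $\psi=\phi_0(t)$. The $tt$ component of a homogeneous and isotropic TT tensor scales as $a^{-4}$, whereas $W_{tt}\propto a^{2s}$. Hence $W_{\mu\nu}=0$. Equation~(\ref{master}) then allows only $X_{tt}\propto a^{-4}\int_0^zdz/b$. This is dark radiation, which is not normalizable in the measure $b\,dz$, and we set it to zero.

The bulk geometry is now explicit. In general $E_{\mu\nu}$ is the traceless part of $-p'_{\mu\nu}/b-\frac13\kappa_5^2\partial_\mu\phi\,\partial_\nu\phi$. The traceless part of $\theta_{\mu\nu}$ has $tt$ component $s(s+1)\phi_0^2/4$, so
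\begin{equation}
E_{tt}(t,z)=-\frac{\kappa_5^2\,s}{4(s+2)}\left\{\phi'^2+4\cH\phi\phi'-\left[s(s+4)+m^2b^2\right]\phi^2\right\}.
\end{equation}
This closed form replaces the integral representations of MHS. On the brane, for $\lambda=0$ and $M^2\to m^2/2$, it gives their value $-\kappa_5^2\dot\phi^2/4$. At large $z$ the leading terms in braces cancel, because $\phi'\to-s\phi$ and $\cH\to-1$. Hence $E_{tt}/b^2=O(e^{2s(t-z)})$. At this order the Weyl curvature is therefore finite on the future Cauchy horizon, $z\to\infty$ at fixed $t-z$.

For later use, we integrate Eq.~(\ref{slice}) over $z$. The boundary terms vanish, and
\begin{equation}
\cG_{\mu\nu}[\bar h]=\kappa_5^2\,\frac{\int b^3u^2dz}{\int b^3dz}\,\tau_{\mu\nu},
\qquad
\bar h_{\mu\nu}\equiv\frac{\int b^3h_{\mu\nu}dz}{\int b^3dz}.
\label{avg}
\end{equation}

\section{Cosmological Perturbations}

We put $\psi=\phi_0(t)+\chi(t)Y$, with $Y=e^{i\bm k\cdot\bm x}$, and keep the terms linear in $\chi$. Metric perturbations are $O(\phi_0\chi)$, so they do not affect the equation for $\chi$ at this order. With $x=k/aH$, the positive frequency mode is
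\begin{equation}
\chi\propto x^{3/2}H^{(1)}_{s+3/2}(x).
\end{equation}
Every other solution is a linear combination of this mode and its complex conjugate. The inhomogeneous part of the induced metric is written in Newtonian gauge,
\begin{equation}
h_{tt}=-2\Psi Y,\qquad h_{ti}=0,\qquad h_{ij}=-2a^2\Phi Y\delta_{ij}.
\end{equation}

\subsection{The perturbation equation in the bulk}

We decompose any conserved scalar-type tensor $C_{\mu\nu}$ as
\begin{equation}
C_{tt}=\rho Y,\qquad C_{ti}=v\,\partial_iY,\qquad
C_{ij}=a^2PY\delta_{ij}+\Sigma\left(\partial_i\partial_j+\tfrac13k^2\delta_{ij}\right)Y .
\end{equation}
Conservation reads
\begin{equation}
\dot\rho+3(\rho+P)=-x^2v,\qquad \dot v+3v=P-\tfrac23x^2\Sigma .
\label{cons}
\end{equation}
For a TT tensor $P=\rho/3$, so for $k\ne0$ the component $\rho$ determines all the others. It is therefore enough to solve the $tt$ component of Eq.~(\ref{master}).

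For $\cG_{\mu\nu}$ one has the usual relations
\begin{equation}
\Phi=-\frac{\rho+3v}{2x^2},\qquad \Phi-\Psi=\Sigma .
\label{poisson}
\end{equation}
For $\tau_{\mu\nu}$ one has $\rho=\dot\phi_0\dot\chi+M^2\phi_0\chi$, $v=\dot\phi_0\chi$ and $\Sigma=0$. The source $\kappa_5^2\tau_{\mu\nu}$ alone would thus give $\Phi=\Psi=\Phi_4$, where
\begin{equation}
\Phi_4=-\frac{\kappa_5^2\,s\,\phi_0^2}{2x^2}\,\partial_t\!\left(\frac{\chi}{\phi_0}\right)
=\frac{\kappa_5^2\,s}{2}\,\phi_0\chi\,\frac{H^{(1)}_{s+1/2}(x)}{x\,H^{(1)}_{s+3/2}(x)}.
\label{Phi4}
\end{equation}
For $\Delta_{\mu\nu}\psi^2$ one has $\rho+3v=-2x^2\phi_0\chi$ and $\Sigma=2\phi_0\chi$. Writing $N_{tt}=\rho_NY$, we obtain from Eqs.~(\ref{eff}), (\ref{cons}) and~(\ref{poisson})
\begin{align}
\Phi&=(1-6\xi)\Phi_4+\kappa_5^2\xi\,\phi_0\chi+\frac1{2x^4}\left[3(\partial_t+4)-x^2\right]\rho_N,\label{Phiall}\\
\Phi-\Psi&=2\kappa_5^2\xi\,\phi_0\chi+\frac1{2x^4}\left[3(\partial_t+4)(\partial_t+5)+x^2\right]\rho_N.\label{slipall}
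\end{align}

It remains to find $\rho_N$. In Appendix~\ref{appA} we show that $\kappa_5^2W_{tt}=\frac43x^4\Phi_4Y$, and that $\Box-4$ acts on the $tt$ component of a TT tensor as $-(\partial_t+3)(\partial_t+4)-x^2$. With $X_{tt}=x^{7/2}\Omega(x,z)Y$, Eq.~(\ref{master}) becomes
\begin{equation}
(B+L)\,\Omega=\alpha(z)\,w(x),\qquad \Omega|_{z=0}=0,
\label{Omega}
\end{equation}
where
\begin{equation}
B=(x\partial_x)^2+x^2,\qquad L=-\frac1b\partial_zb\,\partial_z-\frac14,\qquad w=\frac43x^{1/2}\Phi_4 .
\end{equation}
The Dirichlet operator $L$ is self-adjoint in the measure $b\,dz$. It is non-negative, since its Schr\"odinger potential is $3/[4\sinh^2(z+z_0)]$. Its continuum modes are the Kaluza-Klein (KK) gravitons.

A free KK mode behaves as $x^{-1/2}e^{\pm ix}$ in the far past. We require that no such wave comes in: for each KK mode, $\Omega$ and $\partial_x\Omega$ are $o(x^{-1/2})$ as $x\to\infty$. Since $w=O(x^{1/2-s})$ with $s>0$, the retarded integral converges, and this condition selects a unique solution.

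\subsection{Solution for arbitrary wavelength}

Let $U_\nu(z)$ be the outgoing solution of $(L+\nu^2)U_\nu=0$ with $U_\nu(0)=1$:
\begin{equation}
U_\nu=e^{(1/2-\nu)z}\,\frac{F_\nu(e^{-2(z+z_0)})}{F_\nu(e^{-2z_0})},\qquad
F_\nu(\zeta)={}_2F_1\!\left(-\tfrac12,\nu-\tfrac12;\nu+1;\zeta\right).
\label{U}
\end{equation}
In particular $U_{1/2}=1$. For ${\rm Re}\,\nu>0$, Green's identity gives the response on the brane,
\begin{equation}
{\cal K}(\nu)\equiv\partial_z\left[(L+\nu^2)^{-1}\alpha\right]_{z=0}=\int_0^\infty b\,\alpha\,U_\nu\,dz .
\end{equation}
Integrating by parts twice and using $(b\alpha')'=-bj$, we get
\begin{equation}
{\cal K}(\nu)=\frac{Q(\nu)+6\xi}{\frac14-\nu^2},\qquad
Q(\nu)=\int_0^\infty b^2(u^2)'\,U_\nu\,dz,\qquad Q(\tfrac12)=-6\xi .
\label{K}
\end{equation}
Appendix~\ref{appB} shows that $Q$ is analytic for ${\rm Re}\,\nu>-1$, for every $H\ell$. The only possible pole of ${\cal K}$ in that half-plane is $\nu=-1/2$, which corresponds to $\rho_N\propto a^{-4}$.

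With $y=-ix$, the source is $w=w_0\,y^{1-s}K_{s+1/2}(y)$, where $w_0$ is a constant. We expand it in the modified Bessel functions $K_\nu(y)$, which obey $BK_\nu=\nu^2K_\nu$. For ${\rm Re}\,\nu>\nu_0\equiv2s-\frac12$, the coefficients are
\begin{equation}
\tilde w(\nu)=\int_0^\infty w\,I_\nu(y)\frac{dy}{y}
=\frac{w_0\,\Gamma(s)}{2^{s+1}}\,
\frac{\Gamma(\frac\nu2+\frac34)\,\Gamma(\frac\nu2+\frac14-s)}
{\Gamma(\frac\nu2+\frac14)\,\Gamma(\frac\nu2+\frac34+s)} .
\label{wt}
\end{equation}
Here we used formula 6.576.5 of Ref.~\cite{GR} and Gauss's sum for ${}_2F_1$ at unit argument. As shown in Appendix~\ref{appB}, the solution with no incoming wave gives
\begin{equation}
\rho_N=\frac{x^{7/2}}{\pi i}\int_{c-i\infty}^{c+i\infty}\nu\,K_\nu(-ix)\,\tilde w(\nu)\,{\cal K}(\nu)\,d\nu,
\qquad \max(0,\nu_0)<c<\nu_0+1 .
\label{rhoN}
\end{equation}
The integral converges absolutely. Equations~(\ref{Phiall}), (\ref{slipall}) and~(\ref{rhoN}) determine the metric perturbation on the brane at all wavelengths.

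\subsection{The long wavelength limit}

The behavior as $x\to0$ is governed by the poles of $\tilde w\,{\cal K}$. The rightmost is $\nu=\nu_0$. For small $s$ the dark radiation pole at $\nu=-1/2$ lies very close to it, and might be expected to leave a long-lived memory of horizon crossing. However, it is cancelled by the zero of $1/\Gamma(\frac\nu2+\frac14)$ in Eq.~(\ref{wt}). In Appendix~\ref{appB} we prove that, for every $s>0$,
\begin{equation}
\rho_N=\tfrac43\,x^4\Phi_4\left[{\cal K}(\nu_0)+O(x^{1/2})\right],
\label{late}
\end{equation}
and that this estimate may be differentiated twice with respect to $t$.

By Eq.~(\ref{Phi4}), $\Phi_4\to\kappa_5^2s\,\phi_0\chi/[2(1+2s)]$, which grows as $a^{2s}$. Thus $\rho_N\propto a^{2s-4}$, and in Eqs.~(\ref{Phiall}) and~(\ref{slipall}) we may replace $\partial_t+4$ by $2s$. This gives our main result,
\begin{equation}
\begin{aligned}
\Phi-\Psi&=\kappa_5^2\,\phi_0\chi\left[2\xi+\omega+O(x^{1/2})\right],\\
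\Phi&=\kappa_5^2\,\phi_0\chi\left[\xi+\frac{(1-6\xi)s+2\omega}{2(1+2s)}+O(x^{1/2})\right],
\end{aligned}
\label{main}
\end{equation}
where $\xi$ is given by Eq.~(\ref{xi}) and
\begin{equation}
\omega=2s^2{\cal K}(\nu_0)=\frac{s}{1-2s}\int_0^\infty b^2(u^2)'\left(U_{2s-1/2}-1\right)dz .
\label{omega}
\end{equation}
The singularity at $s=1/2$ is removable. These formulas are exact in $H\ell$, $m^2$ and $\lambda$.

As an example, take $m=0$, $\lambda=-s$ and $H\ell\to\infty$. Then $b=e^{-z}$, $u=e^{-sz}$ and $U_\nu=e^{(1/2-\nu)z}$. We find $\xi=s/[6(1+s)]$ and $\omega=-s^2/[(1+s)(1+4s)]$, so that $\Phi=2\Psi=2s\kappa_5^2\phi_0\chi/[3(1+4s)]$ for all $s$.

\subsection{Anisotropic stress in slow-roll inflation}
\label{slow}

Now let $m^2$, $\lambda$ and $s$ be small and of the same order, at fixed $H\ell$. Then $u'=b^{-3}\int_z^\infty b^3(M^2-m^2b^2)u\,dz$ is uniformly $O(s)$. Also $b^2U_{2s-1/2}=O(e^{-z})$, so $\omega=O(s^2)$. With $s\simeq-M^2/3H^2$, Eq.~(\ref{main}) reduces to
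\begin{equation}
\Phi-\Psi\simeq\frac{M_0^2-M^2}{3H^2}\,\kappa_5^2\phi_0\chi,\qquad
\Psi\simeq-\frac{M_0^2}{6H^2}\,\kappa_5^2\phi_0\chi,\qquad
\frac\Phi\Psi\simeq\frac{2M^2}{M_0^2}-1 ,
\label{ratio0}
\end{equation}
the last provided that $M_0^2\neq0$ at first order. For the model of MHS, Eq.~(\ref{Mslow}) then gives
\begin{equation}
\frac\Phi\Psi\simeq
\frac{2\sqrt{1+H^2\ell^2}}{\sqrt{1+H^2\ell^2}-H^2\ell^2\,{\rm arcsinh}(1/H\ell)}-3H^2\ell^2-1 .
\label{ratio}
\end{equation}
The mass has dropped out. The ratio is about $1.31$ at $H\ell=1$ and tends to $7/5$ as $H\ell\to\infty$, whereas a minimally coupled 4-dimensional inflaton gives $1$. For $H\ell\ll1$,
\begin{equation}
\Phi-\Psi\simeq\frac{|m^2|\ell^2}{6}\left(\ln\frac2{H\ell}-\frac32\right)\kappa_5^2\phi_0\chi,
\qquad
\frac\Phi\Psi\simeq1+H^2\ell^2\left(2\ln\frac2{H\ell}-3\right).
\label{low}
\end{equation}

\subsection{Comparison with earlier results}

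Equation~(\ref{low}) is $O(m^2)$, while MHS found $O(m^4)$. The origin of the difference can be seen in their own equation. Their anisotropic amplitude $E_2$ equals $-x^2(\Phi-\Psi)$ on the brane. At long wavelength and $O(m^2)$ it obeys (Sec.~IV\,D of Ref.~\cite{MHS})
\begin{equation}
\left[b\,\partial_zb^{-1}\partial_z-(\partial_t+1)(\partial_t+2)\right]E_2=-\tfrac23\kappa_5^2x^2\,b\,(b\phi')'\chi .
\end{equation}
They kept the leading late-time term of the Green function, whose overlap with this source vanishes at $O(m^2)$. But the source never switches off, and it falls as $a^{-2}$, just as that term does. The other terms of the Green function therefore contribute with the same time dependence.

Indeed, for $E_2\propto a^{-2}$ the time derivatives drop out. One integration, with $E_2'=0$ on the brane, gives $E_2'=-\frac23\kappa_5^2x^2b^2\phi'\chi$. A second gives
\begin{equation}
E_2\big|_{z=0}-E_2\big|_{z=\infty}=-2\xi\,\kappa_5^2x^2\phi_0\chi
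\end{equation}
at $O(m^2)$, which is the leading term of Eq.~(\ref{main}). The long wavelength equation cannot fix the $z$-independent solution proportional to $a^{-2}$. Our solution fixes it by following the mode from inside the horizon.

A second check is the solvable model of Refs.~\cite{KT1,KT2}. There the total bulk potential is proportional to $\sigma^2$. At leading order in slow roll we can compare with it by matching the slopes of the potential and the tension, which requires $\lambda=-m^2\ell^2/4\ell_0$. Equations~(\ref{M0}) and~(\ref{Mslow}) give $M_0^2\simeq-\frac12m^2H^2\ell^2$ and $M^2\simeq-\frac34m^2H^2\ell^2$. Equation~(\ref{ratio0}) then predicts $\Phi/\Psi=2$ for every $H\ell$. This is the superhorizon value of the exact zero mode in Eqs.~(65) and~(66) of Ref.~\cite{KT2}, where the names $\Phi$ and $\Psi$ are interchanged.

\subsection{Curvature and tensor perturbations}

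Finally, we ask whether the usual spectra also reveal the bulk. The curvature perturbation on slices of uniform $\phi$ is, at leading order in the amplitude, ${\cal R}_c=-\chi/(s\phi_0)$. This is the 4-dimensional expression for the canonical field $\varphi=(2\int b^3u^2dz)^{1/2}\psi$. By Eq.~(\ref{avg}), the averaged background $\gamma+\bar h$ solves the 4-dimensional Einstein equations for this same field, with $\kappa_4^2=\kappa_5^2/(2\int b^3dz)$.

Each tensor polarization has the action of a massless 5-dimensional scalar~\cite{tensor}. For the $z$-independent mode, the $O(\phi^2)$ part of this action is linear in $h_{\mu\nu}$ with weight $b^3$. That mode therefore propagates on $\gamma+\bar h$, with normalization $\kappa_4^2$. Its mixing with the KK modes is $O(\phi^2)$, and affects its vacuum spectrum only at $O(\phi^4)$.

The spectra of ${\cal R}_c$ and of the tensor zero mode are thus those of a 4-dimensional model at every $H\ell$. In particular, the tensor-to-scalar ratio and the tensor tilt obey $r=-8n_T$ at leading order in slow roll, as is known for an inflaton on the brane~\cite{HL}. The anisotropic stress~(\ref{main}) is a property of the induced metric that these spectra do not detect.

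\section{Conclusion}

We solved the gravitational backreaction of the tachyonic bound state of a bulk inflaton at $O(\phi^2)$, for arbitrary energy scale, rolling rate and wavelength. On the brane the bulk has two effects. One is a non-minimal coupling, fixed by the bound-state mass through Eq.~(\ref{xi}). The other is a TT term driven by the Bach tensor, which we obtained as the single integral~(\ref{rhoN}).

On superhorizon scales these effects give the anisotropic stress~(\ref{main}). The first is of first order in slow roll and the second of second order. The equivalence with a minimally coupled 4-dimensional inflaton therefore fails already at leading order in slow roll, by the amount~(\ref{ratio}), and is restored as $H\ell\to0$.

Our solution is the response to the bound state. KK modes of the scalar field and incoming KK gravitons add to it linearly. In the vacuum they are uncorrelated with the bound state at this order, and we have not computed their contribution. We have also not gone beyond $O(\phi^2)$. Whether the anisotropic stress leaves an observable trace depends on the end of inflation and on reheating, where that approximation no longer applies.

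\appendix

\section{Source term for $X_{\mu\nu}$}
\label{appA}

\subsection{Covariant form}

Put $f=\psi^2$, $e=3bu'^2+m^2b^3u^2$ and $\cD=b^{-1}\partial_zb\,\partial_z+\Box-4$. We apply $b\,\partial_z$ to Eq.~(\ref{mn}) and use $b\,\partial_zS_{\mu\nu}[h]=2S_{\mu\nu}[p]$, Eq.~(\ref{Sdef}) and $\cH'=\cH^2-1$. This gives
\begin{equation}
\cD p_{\mu\nu}=2\nabla_{(\mu}\nabla^\rho p_{\nu)\rho}-\nabla_\mu\nabla_\nu p-(p+\cH p')\gamma_{\mu\nu}
-\kappa_5^2\left[j\,\partial_\mu\psi\,\partial_\nu\psi+\tfrac13m^2b(b^2u^2)'f\gamma_{\mu\nu}\right].
\label{A1}
\end{equation}
On the right we insert $\nabla^\rho p_{\nu\rho}=\kappa_5^2\beta\nabla_\nu f$, $p=-\kappa_5^2(D\alpha+j)f/3$, and
\begin{equation}
\partial_\mu\psi\,\partial_\nu\psi=\theta_{\mu\nu}+\tfrac16\nabla_\mu\nabla_\nu f+\tfrac1{12}\gamma_{\mu\nu}(\Box-6)f .
\end{equation}
The right side of Eq.~(\ref{A1}), divided by $\kappa_5^2$, becomes
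\begin{equation}
-j\theta_{\mu\nu}-\frac{D\alpha}3\nabla_\mu\nabla_\nu f
+\gamma_{\mu\nu}\left[-\frac j{12}\Box+\frac{D\alpha+j}{3}+Z\right]f,
\qquad
Z\equiv\frac j2+\frac{\cH e}3-\frac{m^2}3b(b^2u^2)' .
\label{A2}
\end{equation}
By Eq.~(\ref{split}) and $(b\alpha')'=-bj$, the left side divided by $\kappa_5^2$ is
\begin{equation}
\kappa_5^{-2}\cD X_{\mu\nu}-j\theta_{\mu\nu}+\alpha(\Box-4)\theta_{\mu\nu}
+\gamma_{\mu\nu}\left[\beta(\Box-4)+\frac{(b\beta')'}b\right]f .
\label{A3}
\end{equation}
Equation~(\ref{ueq}) gives
\begin{equation}
\frac{(be)'}{b}=-12b\cH u'^2+4m^2b^3\cH u^2+(4m^2b^2-3M^2)j .
\end{equation}
Since $\beta'=-D\alpha'/4-e/12$ and $D+M^2=2$, it follows that
\begin{equation}
\frac{(b\beta')'}{b}=\frac j2+b\cH u'^2-\frac{m^2}{3}\left(b^3\cH u^2+b^2j\right)=Z .
\end{equation}
Equating~(\ref{A2}) and~(\ref{A3}), we are left with
\begin{equation}
\cD X_{\mu\nu}=-\kappa_5^2\alpha\left\{(\Box-4)\theta_{\mu\nu}+\tfrac13\left[\nabla_\mu\nabla_\nu-\gamma_{\mu\nu}(\Box-3)\right]\theta^\rho{}_\rho\right\}.
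\end{equation}

On de Sitter space, $\Box\nabla_\mu\nabla_\nu f=\nabla_\mu\nabla_\nu(\Box+8)f-2\gamma_{\mu\nu}\Box f$. Hence the braces vanish if $\theta_{\mu\nu}$ is replaced by $\Delta_{\mu\nu}f$, whose trace is $-3(\Box+4)f$. We may therefore replace $\theta_{\mu\nu}$ by $\tau_{\mu\nu}$, which gives Eqs.~(\ref{master}) and~(\ref{W}). The trace of $W_{\mu\nu}$ vanishes identically. Its divergence vanishes because $\nabla^\mu\Box C_{\mu\nu}=-2\nabla_\nu C^\rho{}_\rho$ for any conserved symmetric tensor.

\subsection{The $tt$ component}

Let $C_{\mu\nu}$ be conserved and of scalar type, with trace $CY$, where $C=3P-\rho$. The unit vector $n=\partial_t$ satisfies $\nabla_\mu n_\nu=\gamma_{\mu\nu}+n_\mu n_\nu$. Expanding $\Box(n^\mu n^\nu C_{\mu\nu})$, we find
\begin{equation}
\left[(\Box-4)C\right]_{tt}=-\left\{\left[(\partial_t+3)(\partial_t+4)+x^2\right]\rho+2C\right\}Y .
\end{equation}
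For $C=0$ this is the operator used in Sec.~IV\,A. For $C_{\mu\nu}=\tau_{\mu\nu}$ it gives
\begin{equation}
W_{tt}=-\left\{(\partial_t+3)\left[(\partial_t+4)\rho+C\right]+x^2\left(\rho+\tfrac13C\right)\right\}Y .
\end{equation}
By Eq.~(\ref{cons}) with $\Sigma=0$, we have $(\partial_t+4)\rho+C=-x^2v$ and $\dot v+3v=P$. Therefore $W_{tt}=-\frac23x^2(\rho+3v)Y$, that is, $\kappa_5^2W_{tt}=\frac43x^4\Phi_4Y$.

\section{Green function for $X_{\mu\nu}$}
\label{appB}

\subsection{Mode functions}

Put $\zeta=e^{-2(z+z_0)}$, so that $\cH=-(1+\zeta)/(1-\zeta)$. Inserting $e^{(1/2-\nu)z}\sum c_n\zeta^n$ in $(L+\nu^2)U=0$ gives
\begin{equation}
n(n+\nu)\,c_n=(n-\tfrac32)(n+\nu-\tfrac32)\,c_{n-1},
\end{equation}
which proves Eq.~(\ref{U}). We must exclude zeros of its denominator.

The $n$th term of $F_\nu$ is $(-\frac12)_n\zeta^n/n!$ times $(\nu-\frac12)_n/(\nu+1)_n$, where $(\cdot)_n$ is the Pochhammer symbol. In partial fractions,
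\begin{equation}
\frac{(\nu-\frac12)_n}{(\nu+1)_n}=1-\sum_{l=1}^n\frac{(\frac32)_l\,(-\frac12)_{n-l}}{(l-1)!\,(n-l)!}\,\frac1{\nu+l}.
\end{equation}
The coefficients grow at most as a power of $n$. For $\zeta<1$ the double series converges absolutely, and summing first over $n$ gives
\begin{equation}
F_\nu(\zeta)=\sqrt{1-\zeta}+\sum_{l=1}^\infty\frac{r_l(\zeta)}{\nu+l},\qquad
r_l=-\frac{(-\frac12)_l\,(\frac32)_l}{l!\,(l-1)!}\,\zeta^lF_l(\zeta).
\label{pf}
\end{equation}
For $l\ge1$, every non-constant term of $F_l$ is negative and smaller in modulus than the corresponding term of $\sqrt{1-\zeta}$. Hence $F_l>0$ and $r_l>0$, and
\begin{equation}
{\rm Re}\,F_\nu(\zeta)\ge\sqrt{1-\zeta}>0\qquad\mbox{for ${\rm Re}\,\nu>-1$}.
\end{equation}
Equation~(\ref{pf}) also shows that all zeros in $\nu$ are real, in agreement with the purely damped quasinormal modes reported in Ref.~\cite{QNM}.

On each half-plane ${\rm Re}\,\nu\ge-1+\delta$, the ratio of the two functions $F_\nu$ in Eq.~(\ref{U}) is thus analytic and bounded, as is its $z$-derivative. Since $b^2(u^2)'=O(e^{-(2+2s)z})$, the function $Q(\nu)$ is analytic there. One integration by parts gives
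\begin{equation}
Q=O(|\nu|^{-1}),\qquad {\cal K}=O(|\nu|^{-2}).
\label{Kbound}
\end{equation}

\subsection{Construction of the solution}

For $c>\max(0,\nu_0)$ we have
\begin{equation}
w=\frac1{\pi i}\int_{c-i\infty}^{c+i\infty}\nu K_\nu(y)\,\tilde w(\nu)\,d\nu .
\label{KL}
\end{equation}
For $0<s<1/4$ and real $y$, move the contour to $c=0$ and use
\begin{equation}
K_\nu=\frac{\pi\,(I_{-\nu}-I_\nu)}{2\sin\pi\nu}.
\label{KI}
\end{equation}
Equation~(\ref{KL}) then becomes the Kontorovich--Lebedev inversion formula (Ref.~\cite{DLMF}, Sec.~10.43(v)). That formula applies because $w$ is smooth, vanishes as a positive power at $y=0$, and decays exponentially. Both sides of Eq.~(\ref{KL}) are analytic in $s$ and $y$, which extends it to all $s>0$ and $|\arg y|<\pi/2$. In this sector $K_\nu(y)$ decays exponentially along the contour. It follows that
\begin{equation}
\Omega=\frac1{\pi i}\int_{c-i\infty}^{c+i\infty}\nu K_\nu(y)\,\tilde w(\nu)\,(L+\nu^2)^{-1}\alpha\;d\nu
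\label{Osol}
\end{equation}
solves Eq.~(\ref{Omega}).

To check the initial condition, take a KK mode with $L=\mu^2\ge0$ and let $y\to+\infty$. We have $|K_\nu(y)|\le K_c(y)$ and $K_\nu/K_0\to1$. By Stirling's formula, $\tilde w=O(|\nu|^{-2s})$. Dominated convergence shows that this component of $\Omega/K_0(y)$ tends to a multiple of
\begin{equation}
\int_{c-i\infty}^{c+i\infty}\frac{\nu\,\tilde w(\nu)}{\nu^2+\mu^2}\,d\nu=0,
\end{equation}
where we closed the contour to the right.

The retarded solution is given by variation of parameters, as an integral from $x$ to $\infty$. Rotating the path continues it to real $y$, where it is $O(y^{-s}K_0(y))$. The difference of the two solutions is then a free solution that is $o(K_0(y))$, so it vanishes. Thus Eq.~(\ref{Osol}), continued to $y=-ix$, is the retarded solution. Its $z$-derivative on the brane gives Eq.~(\ref{rhoN}).

For $\nu=c+i\eta$ with $|\eta|\ge1$, bounded $y$ and $|\arg y|\le\pi/2$, the power series of $I_\nu$ and Stirling's formula give
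\begin{equation}
\left|\frac{I_{\mp\nu}(y)}{\sin\pi\nu}\right|\le{\rm const}\times|y|^{\mp c}\,|\eta|^{\pm c-1/2}.
\label{Ibound}
\end{equation}
The integrand of Eq.~(\ref{rhoN}) is therefore $O(|\eta|^{c-\nu_0-2})$. For $c<\nu_0+1$ it is absolutely integrable, uniformly up to real $x$.

\subsection{Late time behavior}

Let $n_A$ be the integral~(\ref{KL}) with an extra factor $A(\nu)$, where $A={\cal K}$ or $A=Q$. Then $\rho_N=x^{7/2}n_{\cal K}$. We first show that
\begin{equation}
n_A=A(\nu_0)\,w+O(|y|^{1-2s})\qquad(y\to0,\ |\arg y|\le\pi/2).
\label{nA}
\end{equation}
Note that $w=w_1y^{-\nu_0}[1+O(y)]$ with $w_1\ne0$, so the error is of relative order $|y|^{1/2}$. By its definition, $\tilde w$ has residue $w_12^{-\nu_0}/\Gamma(1+\nu_0)$ at $\nu_0$. All contours are moved with $|\arg y|<\pi/2$.

\medskip\noindent{\bf 1. The case $\bm{s\le1/2}$.}
Choose $c<1$ and split $K_\nu$ by Eq.~(\ref{KI}). The factor $\nu/\sin\pi\nu$ is regular for $|{\rm Re}\,\nu|<1$. In the term with $I_{-\nu}$, move the contour to ${\rm Re}\,\nu=2s-1>-1$. The only pole crossed is $\nu_0$, because $\tilde w(-\frac12)=0$. It contributes $A(\nu_0)w_1y^{-\nu_0}[1+O(y^2)]$. In the term with $I_\nu$, move the contour to ${\rm Re}\,\nu=\max(c,1-2s)$, which crosses no pole.

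\medskip\noindent{\bf 2. The case $\bm{s>1/2}$.}
Move the contour to ${\rm Re}\,\nu=2s-1>0$ without splitting $K_\nu$. Again only $\nu_0$ is crossed, and it contributes $A(\nu_0)w_1y^{-\nu_0}[1+O(y)]$.

\medskip
In both cases Eqs.~(\ref{Kbound}) and~(\ref{Ibound}) bound the remaining integrands by a constant times $|y|^{1-2s}(1+|\eta|)^{-3/2}$, uniformly in $\arg y$. This proves Eq.~(\ref{nA}), also for real $x$.

It remains to control the time derivatives. Equation~(\ref{K}) gives $\nu^2{\cal K}={\cal K}/4-6\xi-Q$, and hence
\begin{equation}
Bn_{\cal K}=\tfrac14n_{\cal K}-6\xi w-n_Q=\nu_0^2\,{\cal K}(\nu_0)\,w+O(x^{1-2s}).
\end{equation}
The series of $w$ gives $Bw=\nu_0^2w+O(x^{1-2s})$. The remainder $\varepsilon=n_{\cal K}-{\cal K}(\nu_0)w$ and its second derivative $\ddot\varepsilon=B\varepsilon-x^2\varepsilon$ are therefore both $O(x^{1-2s})$. Taylor's formula on unit intervals of $t$ gives the same bound for $\dot\varepsilon$. This establishes Eq.~(\ref{late}) and its first two time derivatives.

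\end{document}
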